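\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\gt}{\tilde g}
\newcommand{\nt}{\tilde n}
\newcommand{\Pt}{\tilde P}
\newcommand{\mf}{\text{mf}}
\newcommand{\KT}{\text{KT}}
\newcommand{\lT}{\lambda_{\text T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\text{d}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Deviations from universality and dimensional cross-over in
quasi-two-dimensional Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the Kosterlitz--Thouless transition, the difference between the exact
and the mean-field density of a quasi-two-dimensional Bose gas tends to a
universal function as the coupling $\gt$ vanishes. We derive the complete
first correction to this law, for a general confining potential with
thermally occupied transverse modes. It is non-analytic, of order
$\gt\ln^2\gt$. Its logarithmic terms are fixed by the known classical-field
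equation of state, and the remainder requires one further universal
function. We obtain the corresponding shifts of the critical point and of
the critical atom number. For weak harmonic confinement, we find that the
loss of universality is governed by
$\theta=\gt\,(T/\hbar\omega_z)\ln(T/\hbar\omega_z)$, and we determine the
correlation density at arbitrary fixed $\theta$. A closed expression for
the critical chemical potential connects the two-dimensional result to the
logarithmic shift of three-dimensional Bose--Einstein condensation.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms confined to a plane have given access to the
Kosterlitz--Thouless (KT) transition \cite{KT,ENS,NIST}, to the equation of
state around it \cite{Hung,Yefsah}, and to the dependence of the critical
point on interactions \cite{Fletcher}. In several of these experiments, the
ratio $\eps=\hbar\omega_z/T$ of the transverse level spacing to the
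temperature is of order one, so that many atoms occupy excited transverse
states.

In strictly two dimensions, the limit of small coupling $\gt$ is described
by a classical field, whose critical point and equation of state were
computed by Prokof'ev, Ruebenacker and Svistunov \cite{PRS,PS}. Convergence
to this field theory has since been proved for certain high-density limits
in finite volume \cite{FKSS,Liang}. Holzmann, Chevallier and Krauth
\cite{HCK} carried the classical-field description over to the
quasi-two-dimensional gas. They introduced the correlation density
$\Delta\nt$, the excess of the phase-space density over its mean-field value
at the same chemical potential. Their Quantum Monte Carlo data, plotted
against the mean-field gap, lie close to the classical-field curve. They did
not calculate the deviations, but expected quantum corrections to be smooth
and of order $\gt$, in contrast with the non-analytic ones of three
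dimensions \cite{HBBL,AT}.

Deviations from classical-field scaling have been obtained from truncations
of the functional renormalization group \cite{RD,RBR}, in a model that
requires $\eps\gg1$. The dimensional cross-over has been studied by the same
method in a slab \cite{LBW}, and by simulations of lattice bosons \cite{DV}
and of a stochastic Gross--Pitaevskii equation \cite{Keepfer}. We know of no
controlled expansion of the fluctuation regime beyond leading order that
includes thermally excited transverse modes.

In this paper, we give such an expansion. Our main result,
Eq.~(\ref{main}), is the correlation density up to errors of order $\gt^2$
times logarithms, in the normal phase and through the transition. The
leading deviation from universality is of order $\gt\ln^2\gt$, with a
coefficient that we find in closed form. We then let the confinement become
weak, and obtain the function that replaces the universal curve,
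Eq.~(\ref{cross}), and the critical chemical potential, Eq.~(\ref{muc}).

We use perturbative matching to a classical field, as Arnold and
Tom\'a\v{s}ik did in three dimensions \cite{AT}. The classical field is kept
to all orders. As in that work, error terms follow from power counting and
are not mathematical bounds. From KT theory we take the fact that the free
energy has only an essential singularity, so that it can be expanded in the
couplings at the transition, as can the position of the critical point.

\section{Model and reference theories}

\subsection{Reduced variables}

We consider bosons of mass $m$, uniform in the plane and confined along $z$.
The interaction is repulsive, with scattering length $a_s$ and a range of
the same order. Energies are measured in units of $T$ and in-plane lengths
in units of $\lT=(2\pi\hbar^2/mT)^{1/2}$. The transverse Hamiltonian $h$ has
real normalized eigenfunctions $\chi_\nu$ and eigenvalues
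$0=e_0<e_1\le\dots$. We define
\begin{equation}
\gt=4\pi a_s\int\dd z\,\chi_0^4,\qquad \alpha=\gt/\pi ,
\end{equation}
and then choose the unit of $z$ such that $\int\dd z\,\chi_0^4=1$. The
action becomes
\begin{equation}
S=\int_0^1\dd\tau\int\dd^2r\,\dd z\left[\psi^*\Big(\partial_\tau
-\frac{\nabla_r^2}{4\pi}+h-\mu\Big)\psi+\frac\alpha4|\psi|^4\right].
\label{action}
\end{equation}
Power divergences of the contact interaction are dropped, so that $a_s$ is
the physical scattering length. The effective range and three-body forces do
not affect the pressure at second order in $a_s$ \cite{AT}.

The reduced pressure $\Pt$ is the logarithm of the partition function per
unit area, and $\nt=\dd\Pt/\dd\mu$ is the phase-space density. In a wide
in-plane trap of frequency $\omega$, the local-density approximation gives
the atom number $N=(T/\hbar\omega)^2\Pt$, with $\Pt$ taken at the center.
For harmonic confinement with oscillator length $l_z$,
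\begin{equation}
e_\nu=\nu\eps,\qquad l_z=\frac{\lT}{\sqrt{2\pi\eps}},\qquad
\alpha=4\sqrt\eps\,\frac{a_s}{\lT}.
\label{harm}
\end{equation}
Until Section~\ref{s:cross}, $h$ is fixed and $\alpha\to0$. We write
$O^*(\alpha^k)$ for terms of order $\alpha^k$ times powers of $\ln\alpha$.

\subsection{Mean field: Gap and linear response}

The reference is the full Hartree--Fock solution of Refs.~\cite{Hadz,HCK},
\begin{equation}
[h+\alpha n_\mf(z)]\phi_\nu=E_\nu\phi_\nu,\qquad
n_\mf(z)=-\sum_\nu\phi_\nu^2(z)\ln(1-e^{\mu-E_\nu}),
\end{equation}
with column density $\nt_\mf=\dd\Pt_\mf/\dd\mu$. The correlation density is
$\Delta\nt=\nt(\mu)-\nt_\mf(\mu)$. We use the variables
\begin{equation}
\Delta=E_0-\mu,\qquad \alpha_\mf=\alpha\int\dd z\,\phi_0^4,\qquad
y=\frac{\Delta}{\alpha_\mf},\qquad L=\ln\frac1\Delta .
\end{equation}
In the fluctuation regime, $y$ is of order one and $L\simeq\ln(1/\gt)$.

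Let $u_{\kappa\nu}=\int\dd z\,\chi_0^2\chi_\kappa\chi_\nu$ and
$b(x)=1/(e^x-1)$. The ground mode holds the density
$n_0=-\ln(1-e^{-\Delta})\simeq L$. For $\nu\ge1$ we set
$n_\nu=-\ln(1-e^{-e_\nu})$. Three ideal-gas sums will appear:
\begin{equation}
J=\sum_{\nu\ge1}\frac{u_{0\nu}^2}{e_\nu},\qquad
A=\sum_{\nu\ge1}u_{\nu\nu}b(e_\nu),\qquad
R={\sum_{\kappa,\nu}}'u_{\kappa\nu}^2
\frac{n_\kappa-n_\nu}{e_\nu-e_\kappa}.
\label{JAR}
\end{equation}
The prime excludes $\kappa=\nu=0$. For $e_\kappa=e_\nu$, the last fraction
stands for $b(e_\nu)$.

We need the dependence of $\Delta$ on $\mu$ to relative order $\alpha$. A
variation $\dd\mu$ changes $n_0$ by
$\dd n_0=-[1/\Delta-1/2+O(\Delta)]\,\dd\Delta$, which is of order
$\dd\mu/\alpha$. To leading order, the excited occupations and the mode
shapes respond to the potential $\alpha\chi_0^2\,\dd n_0-\dd\mu$ as in the
ideal gas. They change $\int\dd z\,\chi_0^2n_\mf$ by
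$A\,\dd\mu-\alpha R\,\dd n_0$. The relation
$\dd E_0=\alpha\int\dd z\,\phi_0^2\,\dd n_\mf$ thus reads
\begin{equation}
\dd\Delta+\dd\mu=(\alpha_\mf-\alpha^2R)\,\dd n_0+\alpha A\,\dd\mu .
\end{equation}
The ground mode changes by
$\dd\phi_0=-\alpha\,\dd n_0\sum_{\nu\ge1}u_{0\nu}\chi_\nu/e_\nu$, so that
$\dd\alpha_\mf=-4\alpha^2J\,\dd n_0$. Up to $O^*(\alpha^2)$, we obtain
\begin{equation}
\frac{\dd\Delta}{\dd\mu}
=-\frac{[1+\alpha(\frac12-A)]\,y}{1+y-\alpha(R-\frac12)},\qquad
\frac{\dd\alpha_\mf}{\dd\Delta}=\frac{4\alpha J}{y}.
\label{response}
\end{equation}

\subsection{Classical field}

The universal theory is that of a static two-dimensional field $\Phi$,
\begin{equation}
S_{\text{cl}}=\int\dd^2r\left[\frac{|\nabla\Phi|^2}{4\pi}+\Delta|\Phi|^2
+\frac{\alpha_\mf}{4}\,\wick{|\Phi|^4}\right].
\label{Scl}
\end{equation}
The colons denote Wick ordering, that is, the omission of self-contractions
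with the free propagator of gap $\Delta$. This removes all ultraviolet
divergences. By rescaling $r$, the interaction contributes $\alpha_\mf p(y)$
to the pressure, and the moments
\begin{equation}
F(y)=\langle\wick{|\Phi|^2}\rangle,\qquad
M_2(y)=\langle\wick{|\Phi|^4}\rangle,\qquad
M_3(y)=\langle\wick{|\Phi|^6}\rangle
\end{equation}
depend on $y$ only.

The function $F$ is the universal correlation density of Ref.~\cite{HCK}. In
terms of the function $\lambda(X)$ tabulated in Ref.~\cite{PS},
\begin{equation}
F(y)=2\pi\lambda(X)+\ln\frac{\xi_ny}{\pi},\qquad
\pi X=-y-\ln\frac{\xi_\mu y}{\pi},
\label{PSmap}
\end{equation}
with $\xi_n=380\pm3$ and $\xi_\mu=13.2\pm0.4$ \cite{PRS}. The transition is
at $X=0$, where $y=y_c\simeq0.196$ and $F=F_c\simeq3.16$.

The omitted self-contraction equals $L$ plus a cutoff-dependent constant.
At fixed coupling, the bare chemical potential of Eq.~(\ref{Scl}) is
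therefore
\begin{equation}
\mu_{\text{cl}}=\text{const}-\alpha_\mf\,(y+\ln y).
\label{mucl}
\end{equation}
Differentiating $\alpha_\mf p$ with respect to $\mu_{\text{cl}}$ gives $F$.
Differentiating it with respect to $\alpha_\mf$ at fixed $\Delta$ gives
$-M_2/4$. Hence
\begin{equation}
p'=-\frac{1+y}{y}F,\qquad M_2=-4(p-yp'),\qquad
M_2'=\frac{4F}{y}-4(1+y)F' .
\label{identities}
\end{equation}
Since $p(\infty)=0$, both $p$ and $M_2$ are determined by $F$. The reduced
compressibility $\alpha_\mf\,\dd(L+F)/\dd\mu_{\text{cl}}$ is
\begin{equation}
C(y)=\frac{1-yF'(y)}{1+y}>0 .
\end{equation}

\section{Correlation density beyond universality}

\subsection{Separation of scales}
\label{s:count}

Wick ordering with respect to the Hartree--Fock propagator $G$ gives
$|\psi|^4=\wick{|\psi|^4}+4n_\mf|\psi|^2-2n_\mf^2$. The last two terms
produce $\Pt_\mf$. The difference $\Delta\Pt=\Pt-\Pt_\mf$ is thus the sum of
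all connected vacuum diagrams built from $G$ in which no line returns to its
own vertex.

We split $G=G_s+G_h$, where the soft part
\begin{equation}
G_s=2K_0(\sqrt{4\pi\Delta}\,r)\,\phi_0(z)\phi_0(z')
\end{equation}
is the contribution of the ground mode at zero Matsubara frequency, and
$K_0$ is the modified Bessel function. It has range $\Delta^{-1/2}$ and only
a logarithmic singularity at $r=0$. Every term of the hard part $G_h$ has a
non-zero frequency or a transverse excitation energy. It therefore decays
exponentially over a distance of order one, even for $\Delta\to0$.

In a given diagram, let each line be soft or hard, and group the vertices
into clusters connected by hard lines. The integrals over relative positions
inside a cluster converge at distances of order one, and its internal soft
lines give powers of $L$. Each relative position of two clusters is
integrated over an area of order $1/\Delta$. Up to logarithms, a diagram
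with $V$ vertices and $c$ clusters is then of order
\begin{equation}
\alpha^V\Delta^{1-c}\sim\alpha^{1+V-c}\,y^{1-c}.
\label{count}
\end{equation}
The diagrams with $V=c$ are those of Eq.~(\ref{Scl}), and they sum to
$\alpha_\mf p(y)$. Those with $V=c+1$ contain exactly one cluster of two
vertices and any number of soft vertices. All others are $O^*(\alpha^3)$.

Suppose that the two vertices of the cluster are joined by $i$ lines in one
direction and $j$ lines in the other. There are $N_iN_j$ such contractions,
with $N_i=\binom2i^2i!=1,4,2$ for $i=0,1,2$. At least one of the joining
lines is hard, and the remaining legs are soft. We may move these legs to a
common point in the plane: the first-order gradient term vanishes by
isotropy, and the error is of relative order $\Delta$ times logarithms. The
cluster then adds to the logarithm of the statistical weight the local term
\begin{equation}
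\frac12\Big(\frac\alpha4\Big)^2\sum_{i,j=0}^2N_iN_jI_{ij}
\int\dd^2r\;\wick{|\Phi|^{2(4-i-j)}},
\end{equation}
where
\begin{equation}
I_{ij}=I_{ji}=\int_0^1\dd\tau\int\dd^2r\,\dd z\,\dd z'\,
[\chi_0(z)\chi_0(z')]^{4-i-j}
\left[G(\tau)^iG(-\tau)^j-G_s^{\,i+j}\right].
\label{Iij}
\end{equation}
At this order, the propagators in Eq.~(\ref{Iij}) may be taken with the
unperturbed modes $\chi_\nu$ and energies $e_\nu+\Delta$. We have $I_{00}=0$
and $I_{10}=J+O(\Delta)$. With $I_b=I_{20}+4I_{11}$, the effective action is
\begin{equation}
S_{\text{eff}}=S_{\text{cl}}-\frac{\alpha^2}{8}\int\dd^2r\left[I_{22}
+4I_{21}\,\wick{|\Phi|^2}+I_b\,\wick{|\Phi|^4}
+2J\,\wick{|\Phi|^6}\right].
\label{Seff}
\end{equation}
The bracket is to be inserted once. Summing over the soft vertices replaces
each monomial by its average in the interacting classical theory:
\begin{equation}
\Delta\Pt=\alpha_\mf\,p+\frac{\alpha^2}{8}
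\left[I_{22}+4I_{21}F+I_bM_2+2JM_3\right]+O^*(\alpha^3).
\label{pressure}
\end{equation}
By Eq.~(\ref{count}), the error does not grow at large $y$.

\subsection{Matching coefficients}

At distances of order one,
$G_s\simeq\chi_0(z)\chi_0(z')[L-\ln(\pi r^2)-2\gamma]$, where $\gamma$ is
Euler's constant, while $G_h$ has a limit for $\Delta\to0$. Up to terms of
order $\Delta$ times logarithms, the $I_{ij}$ are therefore polynomials in
$L$, and Eq.~(\ref{Iij}) implies
\begin{equation}
\partial_LI_{ij}=i\,I_{i-1,j}+j\,I_{i,j-1}.
\label{recursion}
\end{equation}
Denoting the constant terms by $c_{ij}$, we find
\begin{align}
I_{11}&=2JL+c_{11},\qquad I_{20}=2JL+c_{20},\nonumber\\
I_{21}&=3JL^2+(c_{20}+2c_{11})L+c_{21},\label{poly}\\
I_{22}&=4JL^3+2(c_{20}+2c_{11})L^2+4c_{21}L+c_{22}.\nonumber
\end{align}

The two bubbles reduce to mode sums. With $x=k^2/4\pi$, the momentum measure
is $\dd x$, and the Matsubara sums give
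\begin{align}
I_{11}&=R+b(\Delta)-\frac1\Delta\simeq R-\frac12,\label{I11}\\
I_{20}&=\sum_{\kappa,\nu}u_{\kappa\nu}^2\int_0^\infty\dd x\,
\frac{1+2b(x+e_\kappa+\Delta)}{2x+e_\kappa+e_\nu+2\Delta}-\frac1\Delta ,
\label{I20}
\end{align}
where the linear divergence of the vacuum term is dropped.

For harmonic confinement, all spatial integrals in Eq.~(\ref{Iij}) can be
done. For $0<\tau<1$,
\begin{equation}
G(\tau)=\sum_{l\ge0}\frac{e^{-\pi r^2/s-\Delta s}}{s}
\langle z|e^{-sh}|z'\rangle\Big|_{s=l+\tau},
\end{equation}
and $G(-\tau)=G(1-\tau)$. With $w=e^{-\eps s}$ and
$z_\pm=(z\pm z')/\sqrt2\,l_z$, Mehler's formula is
\begin{equation}
\langle z|e^{-sh}|z'\rangle=\frac{\chi_0(z)\chi_0(z')}{\sqrt{1-w^2}}
\exp\left(\frac{wz_+^2}{1+w}-\frac{wz_-^2}{1-w}\right).
\end{equation}
For $k=i+j$ lines, the Gaussian integrals over $z_\pm$, with weight
proportional to $e^{-2z_+^2-2z_-^2}$, give
\begin{equation}
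W=\prod_\pm\left[\prod_{a=1}^k(1\pm w_a)
\Big(1\mp\frac12\sum_{a=1}^k\frac{w_a}{1\pm w_a}\Big)\right]^{-1/2}
=\left[(1-\sigma_4)^2-\frac{(\sigma_1-\sigma_3)^2}{4}\right]^{-1/2}.
\label{W}
\end{equation}
Here $\sigma_n$ is the $n$th elementary symmetric polynomial of the $w_a$,
which vanishes for $n>k$. We write $\sigma_n(s)$ for the same polynomial of
the $s_a$. The in-plane integral is $1/\sigma_{k-1}(s)$, so that
\begin{equation}
I_{ij}=\int_0^1\dd\tau\sum_{l_1,\dots,l_k\ge0}
\frac{W\,e^{-\Delta\sigma_1(s)}}{\sigma_{k-1}(s)}
-\frac{2^{k-1}}{\Delta}\int_0^\infty\dd t\;t\,K_0(t)^k ,
\label{cycles}
\end{equation}
with $s_a=l_a+\tau$ for $a\le i$ and $s_a=l_a+1-\tau$ otherwise. The
end-point singularities $\tau^{-3/2}$ and $(1-\tau)^{-3/2}$ are the
divergence of the contact interaction, and are integrated with Hadamard's
finite part. Equation~(\ref{cycles}) determines all the $c_{ij}$.

For one line, $W=(1-w^2/4)^{-1/2}$, and
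\begin{equation}
J=\frac1\eps\int_0^1\frac{\dd w}{w}\,(W-1)
=\frac{\ln(8-4\sqrt3)}{\eps}\simeq\frac{0.0693}{\eps}.
\label{J}
\end{equation}
For two lines, $W=[1-(w_1+w_2)^2/4]^{-1/2}$ generates the overlaps:
$u_{\kappa\nu}^2=\binom{2n}{\kappa}\binom{2n}{n}16^{-n}$ for
$\kappa+\nu=2n$, and $u_{\kappa\nu}=0$ for odd $\kappa+\nu$.

To evaluate Eq.~(\ref{I20}), let $f(t)=(1-e^{-t})^{-1/2}-1$, and define $B$
by the analytic continuation
\begin{equation}
\int_0^\infty\dd t\,t^{q-1}f(t)=-\frac1q+\gamma+\ln\frac{B}{2\pi}+O(q).
\label{B}
\end{equation}
This is the constant $B\simeq0.905$ of the quasi-two-dimensional scattering
amplitude \cite{PeSh,BDZ}. The vacuum term in Eq.~(\ref{I20}) is the finite
part of $\frac12\int_0^\infty\dd t\,t^{-1}(1+f)e^{-t\Delta/\eps}$, which is
$\frac12\ln(B\eps/2\pi\Delta)$ for small $\Delta$. The thermal term with
$\kappa=\nu=0$ is $\int_\Delta^\infty\dd x\,b(x)/x\simeq
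1/\Delta+\frac12\ln(e^\gamma\Delta/2\pi)$. Together,
\begin{equation}
I_{20}\simeq\frac12\ln\frac{Be^\gamma\eps}{4\pi^2}
+{\sum_{\kappa,\nu}}'u_{\kappa\nu}^2\int_0^\infty\dd x\,
\frac{2b(x+e_\kappa+\Delta)}{2x+e_\kappa+e_\nu}.
\label{I20h}
\end{equation}

\subsection{Equation of state}

We now differentiate Eq.~(\ref{pressure}) along the mean-field solution. By
Eqs.~(\ref{response}) and (\ref{identities}), the first term gives
\begin{equation}
\frac{\dd(\alpha_\mf p)}{\dd\Delta}
=p'+(p-yp')\frac{4\alpha J}{y}=-\frac{(1+y)F+\alpha JM_2}{y}.
\end{equation}
On the bracket, $\dd/\dd\Delta$ acts as
$\alpha^{-1}(\partial_y-y^{-1}\partial_L)$. By Eq.~(\ref{recursion}), its
$L$-derivative is $4I_{21}+4(I_{20}+2I_{11})F+10JM_2$. Eliminating $M_2'$
with Eq.~(\ref{identities}), we find
\begin{equation}
-y\frac{\dd\Delta\Pt}{\dd\Delta}=(1+y-\alpha I_{11})F
+\frac\alpha2I_{21}(1-yF')+\frac\alpha2I_b\,y(1+y)F'
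+\frac{\alpha J}{4}(9M_2-yM_3').
\end{equation}
By Eq.~(\ref{I11}), the factor multiplying $F$ is the denominator of
$\dd\Delta/\dd\mu$ in Eq.~(\ref{response}). We thus arrive at our main
result,
\begin{equation}
\boxed{\;\Delta\nt=F+\frac{\gt}{\pi}\left[\frac{I_{21}}{2}\,C
+\frac{I_b}{2}\,yF'+\Big(\frac12-A\Big)F+J\,Q\right]+O^*(\gt^2)\;}
\label{main}
\end{equation}
with
\begin{equation}
Q(y)=\frac{9M_2-yM_3'}{4(1+y)} .
\end{equation}
It holds from any fixed $y>0$, on either side of the transition, up to
$\Delta\sim1$, where $\Delta\nt$ is itself of order $\gt^2$. The functions
$F$, $C$ and $Q$ are universal. The four corrections describe a shift of the
chemical potential, a shift of the coupling, screening by the hard modes,
and an induced three-body attraction.

By Eq.~(\ref{poly}), the largest correction at fixed $y$ is
$\frac32\alpha JL^2C$. For harmonic confinement,
\begin{equation}
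\Delta\nt-F(y)=\frac{3\ln(8-4\sqrt3)}{2\pi}\,\frac{T}{\hbar\omega_z}\,
C(y)\;\gt\ln^2\gt+O(\gt\ln\gt).
\label{leading}
\end{equation}
The terms of order $\gt\ln\gt$ follow from Eqs.~(\ref{poly}), (\ref{I11})
and (\ref{I20h}), and also involve no universal function other than $F$.

The double logarithm is present for every confining potential whose ground
state is not flat, since $J=0$ requires $\chi_0^3\propto\chi_0$. It is
unchanged if $y$ is defined with the bare coupling, as in Ref.~\cite{HCK},
because $\alpha_\mf/\alpha=1+O(\alpha L)$. An analytic redefinition of the
coupling cannot remove it either, since it changes the density only by
$O(\alpha L)$.

Its origin is the adjustment of the transverse wavefunction to the local
value of $|\Phi|^2$, which lowers the energy density by
$\alpha^2J|\Phi|^6/4$. For a Gaussian field of variance $L$, the average of
$|\Phi|^6$ is $6L^3$. Hartree--Fock theory lets the wavefunction adjust only
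to the average potential, and gains $\alpha^2JL^3$, which accounts for
$4L^3$. The remainder is the leading term $\alpha^2JL^3/2$ of
$\alpha^2I_{22}/8$.

\subsection{Known limits}

Three earlier results test different parts of the calculation.

For $\eps\to\infty$, $J$ and $A$ vanish, and $\eps$ survives only in the
term $\frac12\ln\eps$ of $c_{20}$. It contributes
$\frac\alpha4(LC+yF')\ln\eps$ to Eq.~(\ref{main}). A change $\delta\alpha$
of the coupling at fixed $\mu$ changes the leading-order density by
$-(LC+yF')\,\delta\alpha/\alpha$. The contribution is thus the replacement
$\gt\to\gt(1-\gt\ln\eps/4\pi)$, as required by the scattering amplitude of
Petrov and Shlyapnikov \cite{PeSh}.

Deep in the superfluid, where $Y=-\ln y$ is large, $|\Phi|^2$ is nearly
rigid with value $2Y$, while the Wick subtraction is $Y$. Then $F\simeq Y$,
$M_2\simeq-2Y^2$ and $M_3\simeq2Y^3$, so that $C\simeq2$ and $Q\simeq-3Y^2$.
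The terms $\alpha JY^2$ cancel in Eq.~(\ref{main}), leaving $\nt\simeq2Y$.
The mean-field relation $\mu\simeq\alpha Y-3\alpha^2JY^2$ becomes
$\mu\simeq\alpha\nt/2-3\alpha^2J\nt^2/4$. This is the Gross--Pitaevskii
equation of state of Merloti \emph{et al.}\ \cite{Merloti}, where the induced
three-body term already appears. Their coefficient $0.033$ equals
$3\eps J/2\pi$.

For $\eps\to0$ at fixed $\Delta$, the four-line weight tends to
$W=\eps^{-2}[\sigma_1(s)\sigma_3(s)]^{-1/2}$. The coefficient of
$e^{-2\Delta}$ in $\eps^2I_{22}$ then vanishes. That of $e^{-3\Delta}$ is the
finite part of $(4/\sqrt3)\int_0^1\dd\tau\,[\tau(4-3\tau)]^{-3/2}$, which is
$1/\sqrt3$. Both agree with the second-order pressure of Huang, Yang and
Luttinger \cite{HYL,AT}, integrated over $z$.

\subsection{Kosterlitz--Thouless point}

The critical point can be read from Eq.~(\ref{Seff}). The quartic correction
replaces $y$ by $y(1+\alpha I_b/2)$. By Eq.~(\ref{mucl}), the quadratic
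correction lowers $y+\ln y$ by $\alpha I_{21}/2$. The sextic term has
dimensionless strength $\alpha J$. It moves the critical value of $y+\ln y$
by $\kappa_6\alpha J$, which defines a pure number $\kappa_6$ of the
classical theory. Up to $O^*(\alpha^2)$, the transition takes place at
\begin{equation}
\frac{y_\KT}{y_c}=1-\frac{\alpha I_b}{2}
+\alpha\,\frac{I_{21}/2+\kappa_6J}{1+y_c}.
\label{yKT}
\end{equation}
When this is inserted into Eq.~(\ref{main}), $F'$ drops out of all
logarithmic terms:
\begin{equation}
\Delta\nt_\KT=F_c+\frac{\gt}{\pi}\left[\frac{I_{21}}{2(1+y_c)}
+\Big(\frac12-A\Big)F_c+Jq_c\right]+O^*(\gt^2),
\label{nKT}
\end{equation}
where $q_c=Q(y_c)+\kappa_6\,y_cF'(y_c)/(1+y_c)$ is universal.

The $L^2$ term of Eq.~(\ref{nKT}) equals $0.11$ for the ENS parameters of
Ref.~\cite{HCK} ($\gt=0.13$, $\eps\simeq0.77$), and $0.04$ for the NIST
parameters ($\gt=0.02$, $\eps\simeq0.68$). Both values are small compared
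with $F_c$, which is consistent with the approximate collapse found there.
At these couplings $L$ is only about $5$ to $7$, so that a quantitative
comparison requires the other terms as well.

Equation~(\ref{yKT}) corresponds to a shift
$\alpha^2[(1+y_c)I_b/2-I_{21}/2-\kappa_6J]$ of the chemical potential. It
changes the pressure by this amount times $\nt_\mf+F_c$. With
Eq.~(\ref{pressure}), the critical atom number of the trapped gas is
\begin{align}
\Big(\frac{\hbar\omega}{T}\Big)^2N_\KT={}&\Pt_\mf+\alpha_\mf\,p
+\alpha^2\Big\{\frac{I_{22}}{8}-\frac{\nt_\mf I_{21}}{2}
+\frac{I_b}{2}\big[(1+y_c)\nt_\mf-p\big]\nonumber\\
&+J\Big[\frac{M_3}{4}-\kappa_6(\nt_\mf+F_c)\Big]\Big\}+O^*(\alpha^3),
\end{align}
where all quantities are evaluated at $y=y_c$. The first two terms are the
approximation of Ref.~\cite{HCK}.

\section{Weak confinement and dimensional cross-over}
\label{s:cross}

The coefficients in Eq.~(\ref{main}) grow as the harmonic confinement is
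relaxed. We now take $\eps\to0$ together with $\eta\to0$, where
\begin{equation}
\eta=\frac{\gt}{\eps},\qquad \theta=\eta\ln\frac1\eps .
\end{equation}
The number of occupied modes diverges in this limit, and $\theta$ need not
be small.

\subsection{Three-dimensional fluctuations}

Since $l_z\gg\lT$, the gas is described on the scale $l_z$ by a
three-dimensional classical field \cite{AT}. With $l_z$ as the unit of
length and $\eps$ as the unit of energy, its coupling is proportional to
$\eta$. The parameter $\eps$ enters only through the cutoff $l_z/\lT$.

A diagram with $V$ vertices and $E$ external legs has degree of divergence
$3-V-E/2$. Only two subdiagrams of the density therefore depend on the
cutoff. The first is the tadpole, which is contained in the mean field. The
second is the two-loop self-energy, whose ground-mode matrix element is given
by $I_{21}$. Non-zero Matsubara frequencies add a constant of order
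$\alpha\eta$ to this self-energy. Their other effects are suppressed by
powers of $\lT/l_z$.

The logarithm of the cutoff comes from $1\ll s_a\ll1/\eps$ in
Eq.~(\ref{cycles}). There, $W\simeq\eps^{-1}\sigma_2(s)^{-1/2}$, and the sums
become integrals. Setting $s=t\,(1,u,v)$, we get
\begin{equation}
I_{21}\simeq\frac1\eps\int_1^{1/\eps}\frac{\dd t}{t}
\int_0^\infty\!\!\int_0^\infty\frac{\dd u\,\dd v}{(u+v+uv)^{3/2}}
=\frac{2\pi}{\eps}\ln\frac1\eps .
\end{equation}
This term arises at distances much smaller than $l_z$. It is therefore local
and independent of $z$, and by Eq.~(\ref{Seff}) it raises the chemical
potential by
\begin{equation}
\delta=\alpha\theta=16\pi\Big(\frac{a_s}{\lT}\Big)^2\ln\frac1\eps .
\end{equation}
For $\theta\sim1$, $\delta$ is as large as the fluctuation regime and must
be kept to all orders. We thus expand around the mean-field solution at
$\mu^*=\mu+\delta$, with reduced gap $y^*$, and treat $\delta|\psi|^2$ as a
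counterterm. It cancels the logarithm in every two-loop insertion.

The mean-field density near the center is a constant of order $\eps^{-1/2}$
plus a function of $z/l_z$ that does not depend on the cutoff. The constant
only shifts $\mu$. The rest produces a potential of order
$\eps\eta(|\ln\eta|+|z|/l_z)$, which is a small perturbation of the
oscillator. Its feedback on $n_\mf(z)$ at $|z|\lesssim l_z$ is a convergent
bubble of order $\eta$, up to powers of $\ln\eta$. Consequently,
$\alpha_\mf/\alpha\to1$, the hard lines have a range of order $l_z$, and the
gap equation is
\begin{equation}
\frac{\mu}{\alpha}=-y+L+\sum_{\nu\ge1}u_{\nu\nu}n_\nu+o(1).
\label{gap}
\end{equation}
Comparing it at $\mu$ and at $\mu^*$ gives, in the limit,
\begin{equation}
y^*+\ln y^*=y+\ln y-\theta .
\label{ystar}
\end{equation}

\subsection{Correlation density}

The counting of Section~\ref{s:count} now applies with $\eta$ in place of
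$\alpha$. The soft diagrams contribute $F(y^*)$ to the density. All other
diagrams vanish with $\eta$, provided that their integrals over $z$ converge
on the scale $l_z$. This condition fails for one term.

At $|z|\gg l_z$, the gas is locally three-dimensional, with gap
$D=\eps z^2/2l_z^2$ and a correlation length proportional to $l_z^2/|z|$. By
dimensional analysis, the contribution of order $V$ to the column density,
per unit of $z/l_z$, is of size $\eta^V(l_z/|z|)^{V-1}$ up to logarithms of
$z/l_z$. The counterterm counts as two vertices. The integral converges for
$V\ge3$, and Wick ordering leaves no term with $V=1$.

For $V=2$, the integral extends over the whole classical range
$\eps\lesssim D\lesssim1$. The two slices with gap between $D$ and $D+\dd D$
have the ideal-gas compressibility $\dd D/(\eps D)$. Their two-loop
self-energy is cut off by $D$ instead of $\eps$, and raises the chemical
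potential by $\alpha\eta[\ln(1/D)+O(1)]$. After subtraction of the
counterterm, they contribute
\begin{equation}
\alpha\eta\int_\eps^1\frac{\dd D}{\eps D}
\left[\ln\frac\eps D+O(1)\right]=-\frac{\theta^2}{2\pi}+O(\eta\theta).
\end{equation}
At fixed $\theta$ and $y$, we therefore have
$\nt(\mu)=\nt_\mf(\mu^*)+F(y^*)-\theta^2/2\pi+o(1)$.

It remains to return to the mean field at $\mu$. Between $\mu$ and $\mu^*$,
the ground mode gains the density $\ln(y/y^*)$. The excited modes gain
$\delta\int_\eps^1\dd D/(\eps D)=\theta^2/\pi$, up to vanishing terms. We
obtain
\begin{equation}
\boxed{\;\Delta\nt\to F(y^*)+\ln\frac{y}{y^*}+\frac{\theta^2}{2\pi}\;}
\label{cross}
\end{equation}
with $y^*$ from Eq.~(\ref{ystar}). This expression involves only the known
function $F$. For small $\theta$, it reduces to $F+\theta C$, in agreement
with Eq.~(\ref{main}).

Because $C>0$, the function $F(y)-\ln y$ decreases with $y$. The right-hand
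side of Eq.~(\ref{cross}) thus exceeds $F(y)$ for every $\theta>0$, and the
universal curve of Ref.~\cite{HCK} is recovered only for $\theta=0$.

\subsection{Critical chemical potential}

The transition occurs at $y^*=y_c+o(1)$. This condition does not involve the
region $|z|\gg l_z$, so that it also holds for large $\theta$. To use
Eq.~(\ref{gap}), we note that $\sum_{\nu\ge0}u_{\nu\nu}w^\nu=(1-w)^{-1/2}$.
Hence
\begin{equation}
\sum_{\nu\ge1}u_{\nu\nu}n_\nu=\sum_{l\ge1}\frac{f(\eps l)}{l}
=\frac{\zeta(3/2)}{\sqrt\eps}+\ln\frac{B\eps}{2\pi}+O(\sqrt\eps).
\end{equation}
The two terms are the residues, at $q=1/2$ and $q=0$, of
$\zeta(1+q)\eps^{-q}$ times the Mellin transform in Eq.~(\ref{B}). We insert
this into Eq.~(\ref{gap}) at $\mu^*$, and use
$y_c+\ln y_c=\ln(\pi/\xi_\mu)$ together with Eq.~(\ref{harm}). For
$\gt\ll\eps\ll1$, the result is
\begin{equation}
\boxed{\;\mu_\KT=4\zeta(3/2)\frac{a_s}{\lT}
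+\frac{\gt}{\pi}\ln\left(\frac{B\xi_\mu}{2\pi}\frac{\eps}{\gt}\right)
-16\pi\Big(\frac{a_s}{\lT}\Big)^2\ln\frac1\eps+o(\gt)\;}
\label{muc}
\end{equation}
with $B\xi_\mu/2\pi=1.90\pm0.06$.

The second term is the two-dimensional result of Ref.~\cite{PRS}, with
$B\hbar\omega_z/2\pi$ in place of $T$ as the upper energy scale. At the edge
of the range of validity, $\eta\sim1$, we have $\eps\sim(a_s/\lT)^2$, and
Eq.~(\ref{muc}) becomes
\begin{equation}
\mu_\KT=4\zeta(3/2)\frac{a_s}{\lT}
+32\pi\Big(\frac{a_s}{\lT}\Big)^2\ln\frac{a_s}{\lT}
+O\Big(\frac{a_s^2}{\lT^2}\Big).
\end{equation}
This is the critical chemical potential of the three-dimensional gas
\cite{AT}, including the coefficient of its logarithm.

\section{Conclusions}

We have carried the equation of state of the quasi-two-dimensional Bose gas
one order beyond the universal classical-field law. At fixed
$\hbar\omega_z/T$, the correlation density approaches its limit as
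$\gt\ln^2\gt$, because the transverse wavefunction follows the density
fluctuations. The whole dependence of the first correction on the
confinement is contained in ideal-gas integrals, which we have made explicit
for a harmonic potential.

As the confinement is relaxed, two scales appear. The collapse onto the
universal curve is lost at $\hbar\omega_z/T\sim\gt\ln(1/\gt)$. The critical
fluctuations are then still two-dimensional, and Eqs.~(\ref{cross}) and
(\ref{muc}) describe the gas without any new parameter. The reduction to a
single transverse mode fails only at $\hbar\omega_z/T\sim\gt$, a regime that
we have not treated.

We have not evaluated the function $M_3$ or the number $\kappa_6$. They
enter the correlation density only through its non-logarithmic term of order
$\gt$. Both belong to the strictly two-dimensional classical field, so that
one classical-field simulation would fix them for all confinements.

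\end{document}
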